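\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Grothendieck noncommutative symmetric spaces]{The Grothendieck property and property (V) of noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\M,\tau)$ be a semifinite von Neumann algebra and let $E$ be an arbitrary symmetric function space. We prove that the Grothendieck property and Pe{\l}czy\'nski's property (V) pass from $E$ to $E(\M,\tau)$, and that $E(\M,\tau)$ has either property exactly when its diagonal part does. As an application, we characterize the Grothendieck Marcinkiewicz spaces over every semifinite von Neumann algebra, with no assumption on the atoms. We also show that every Grothendieck Banach $\M$-bimodule of measurable operators has property (V).
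\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A Banach space $X$ is \emph{Grothendieck} if weak$^*$-null sequences in $X^*$ are weakly null. It has \emph{property} (V), respectively $(V_\infty)$, if every operator on $X$ that is not weakly compact is an isomorphism on some copy of $c_0$, respectively $\ell_\infty$; see \cite{Pel,GK}. Property $(V_\infty)$ implies the other two. Von Neumann algebras are Grothendieck and have property (V), by the work of Grothendieck \cite{G53} and Pe{\l}czy\'nski \cite{Pel} in the commutative case and of Pfitzner \cite{P94} in general.

Among symmetric function spaces, Leung \cite{Leung} established the Grothendieck property for Orlicz spaces with weakly sequentially complete duals, and Lotz \cite{L10} did so for weak $L_p$, $1<p<\infty$. Let $\Phi$ be a nonzero nondecreasing concave function on $[0,\gamma)$ with $\Phi(0)=0$, and let $M_\Phi(0,\gamma)$ be the Marcinkiewicz space with norm
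\[
\norm{f}_{M_\Phi}=\sup_{0<t<\gamma}\frac1{\Phi(t)}\int_0^t\mu(s;f)\,ds .
\]
De Pagter and Sukochev \cite[Theorem~5.6]{PS20} proved that $M_\Phi(0,\gamma)$ is Grothendieck if and only if
\begin{equation}\label{growth}
\liminf_{t\downarrow0}\frac{\Phi(2t)}{\Phi(t)}>1
\qquad\text{and, when $\gamma=\infty$,}\qquad
\liminf_{t\to\infty}\frac{\Phi(2t)}{\Phi(t)}>1 .
\end{equation}
Recently, Gao, Huang and Xu \cite[Theorem~1.1]{GHX} showed that \eqref{growth} makes $M_\Phi(\M,\tau)$ Grothendieck for every semifinite von Neumann algebra with $\tau(\one)=\gamma$. They also showed that \eqref{growth} is necessary for non-atomic algebras and for certain atomic ones, but not in general \cite[Corollary~1.3 and Section~5]{GHX}.

The proof in \cite{GHX} goes through the Lorentz predual and is specific to Marcinkiewicz spaces. This leaves two questions. Does the Grothendieck property pass from \emph{every} symmetric function space to its noncommutative counterpart? Which condition is both necessary and sufficient over an arbitrary algebra? We answer both.

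Write $\M=\M_0\oplus\bigoplus_iB(H_i)$, where $\M_0$ is non-atomic, with unit of trace $\gamma_0$, and $\tau=w_i\Tr$ on $B(H_i)$. The \emph{diagonal} of $\M$ is the commutative algebra
\[
\D_\M:=L_\infty(0,\gamma_0)\oplus\bigoplus_i\ell_\infty^{\,n_i},\qquad n_i=\min\{\dim H_i,\aleph_0\},
\]
where $(0,\gamma_0)$ carries Lebesgue measure and each coordinate of $\ell_\infty^{\,n_i}$ has mass $w_i$.

\begin{theorem}\label{thm:main}
Let $(\M,\tau)$ be a nonzero semifinite von Neumann algebra and let $E$ be a symmetric function space on $(0,\tau(\one))$. Let $\mathsf P$ be either the Grothendieck property or property {\rm(V)}.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $E$ has $\mathsf P$, then $E(\M,\tau)$ has $\mathsf P$.
\item $E(\M,\tau)$ has $\mathsf P$ if and only if $E(\D_\M)$ has $\mathsf P$.
\end{enumerate}
In particular, for non-atomic $\M$, the space $E(\M,\tau)$ has $\mathsf P$ if and only if $E$ does.
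\end{theorem}

We assume neither the Fatou property nor full symmetry of $E$. For $\M=B(H)$, part (2) says that an operator ideal has $\mathsf P$ exactly when its sequence space does. For $E=M_\Phi$, part (1) together with \cite{PS20} gives \cite[Theorem~1.1]{GHX}.

For Marcinkiewicz spaces the criterion can be made explicit. If $\gamma=\tau(\one)<\infty$, put $\Phi(t)=\lim_{s\uparrow\gamma}\Phi(s)$ for $t\ge\gamma$. Define the set of \emph{scales} of $(\M,\tau)$ by
\[
\Sigma:=\{k\in\mathbb Z:\ 2^{k-1}<\tau(p)\le2^k\text{ for some projection }p\in\M\}.
\]

\begin{theorem}\label{thm:marc}
For every nonzero semifinite von Neumann algebra $(\M,\tau)$, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $M_\Phi(\M,\tau)$ is Grothendieck;
\item $M_\Phi(\M,\tau)$ has property {\rm(V)};
\item $M_\Phi(\M,\tau)$ contains no complemented copy of $\ell_1$;
\item $\displaystyle\sup_{m\in\mathbb Z}\#\{k\in\Sigma:\ 2^m\le\Phi(2^k)<2^{m+1}\}<\infty$.
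\end{enumerate}
\end{theorem}

For non-atomic $\M$, condition (4) reduces to \eqref{growth}. For infinite-dimensional $B(H)$, it reduces to the second inequality in \eqref{growth}. Example~\ref{ex} shows a different behaviour. The theorem also gives property (V) for every noncommutative weak $L_p$-space, $1<p<\infty$.

Our main tool is a version of Pfitzner's weak compactness criterion for Banach bimodules of measurable operators (Proposition~\ref{onesided} and Theorem~\ref{twosided}). It plays the role that disjoint sequences of functionals play for Banach lattices in \cite{Kuhn}, and it has the following consequence.

\begin{theorem}\label{thm:bimod}
Let $Y\subseteq S(\M,\tau)$ be a Banach $\M$-bimodule.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $Y^*$ is weakly sequentially complete if and only if $Y$ contains no complemented copy of $\ell_1$.
\item $Y$ is Grothendieck if and only if it has property $(V_\infty)$.
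\end{enumerate}
\end{theorem}

The closest earlier result is \cite[Theorem~6.5]{GHX}, by which the Grothendieck property of a bimodule can be tested on positive functionals. We do not use that theorem, but we borrow two devices from \cite[Section~6]{GHX}: functionals on $Y$ are pulled back to $\M$, and two positive operators are separated by a spectral projection of their difference.

Section~\ref{s3} contains the compactness criterion. In Section~\ref{s4} we show that the absence of complemented copies of $\ell_1$ forces monotonicity under submajorization, and we prove Theorem~\ref{thm:main}. In Section~\ref{s5} we deduce Theorem~\ref{thm:marc} by a change of measure.

\section{Preliminaries}\label{s2}

\subsection{Basic facts and notation}
All spaces are complex. We write $B_X$ for the closed unit ball of $X$ and $(e_n)$ for the unit vectors of $c_0$. We say that a bounded set $K\subseteq X^*$ is \emph{detected by $c_0$} (respectively, \emph{by $\ell_\infty$}) if there is a bounded operator $U$ from $c_0$ (respectively, $\ell_\infty$) into $X$ such that
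\[
\sup_{f\in K}|f(Ue_n)|\not\to0 .
\]
The space $X$ has (V) if and only if every bounded subset of $X^*$ that is not relatively weakly compact is detected by $c_0$ \cite{Pel}. If every such set is detected by $\ell_\infty$, then $X$ has $(V_\infty)$. Indeed, if $S:X\to Z$ is not weakly compact, we take $K=S^*(B_{Z^*})$ and get $\norm{SUe_n}\not\to0$. By Rosenthal's theorem \cite{Ros}, $SU$ is then an isomorphism on $\ell_\infty(J)$ for some infinite set $J$.

The Grothendieck property and (V) pass to quotients, and $\ell_1$ has neither.

\begin{theorem}[Pfitzner]\label{pfitzner}
If a bounded set $K\subseteq\M^*$ is not relatively weakly compact, then there are $\omega_n\in K$ and pairwise orthogonal projections $p_n\in\M$ with $\inf_n|\omega_n(p_n)|>0$.
\end{theorem}

In \cite[Theorem~1]{P94} this is stated with pairwise orthogonal self-adjoint contractions. The version above follows because a positive contraction is a norm limit of convex combinations of projections lying under its support.

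\subsection{Banach bimodules}
We follow \cite{DPS,FK} for the algebra $S(\M,\tau)$ of $\tau$-measurable operators, the singular value function $\mu(x)$, and the spectral projections $e^x(\cdot)$. A \emph{Banach $\M$-bimodule} is a Banach space $Y\subseteq S(\M,\tau)$ such that $axb\in Y$ and $\norm{axb}_Y\le\norm a_\infty\norm x_Y\norm b_\infty$ for $x\in Y$ and $a,b\in\M$. We use the following standard facts \cite[Proposition~2.2.24 and Section~4.2]{DPS}.

If $v^*v\le w^*w$, then $v=aw$ for a contraction $a\in\M$. Hence $0\le x\le y\in Y$ implies $x\in Y$ and $\norm x_Y\le\norm y_Y$. The involution is an isometry of $Y$, and $Y^*$ is spanned by its positive elements. If $v^*v,w^*w\in Y$ and $f\in Y^*$ is positive, then $v^*w\in Y$ and
\begin{equation}\label{CS}
\norm{v^*w}_Y^2\le\norm{v^*v}_Y\norm{w^*w}_Y,\qquad |f(v^*w)|^2\le f(v^*v)f(w^*w).
\end{equation}
The first inequality comes from $2|v^*w|\le t\,s^*v^*vs+t^{-1}w^*w$ for $t>0$, where $v^*w=s|v^*w|$ is the polar decomposition.

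If $(p_j)$ and $(q_j)$ are two finite families of pairwise orthogonal projections and $|\theta_j|\le1$, then averaging $(\sum_j\varepsilon_j\theta_jp_j)x(\sum_j\varepsilon_jq_j)$ over the signs $\varepsilon_j$ gives
\begin{equation}\label{pinch}
\Big\|\sum_j\theta_jp_jxq_j\Big\|_Y\le\norm x_Y .
\end{equation}

An \emph{orthogonal $\ell_1$-sequence} in $Y$ is a sequence of positive elements with pairwise orthogonal supports that is equivalent to the unit vector basis of $\ell_1$.

\begin{lemma}\label{l1}
The closed span of an orthogonal $\ell_1$-sequence is complemented in $Y$.
\end{lemma}

\begin{proof}
Let $(x_n)$ be such a sequence, with supports $p_n$. Choose $f\in Y^*$ with $f(x_n)=1$ for all $n$. By \eqref{pinch}, $\sum_n|f(p_nxp_n)|\le\norm f\norm x_Y$. Thus $x\mapsto\sum_nf(p_nxp_n)x_n$ is a bounded projection onto the span.
\end{proof}

\subsection{Symmetric spaces and submajorization}
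A \emph{symmetric function space} on $(0,\gamma)$ is a nonzero Banach function space $E$ such that $x\in E$ and $\mu(y)\le\mu(x)$ imply $y\in E$ and $\norm y_E\le\norm x_E$. It is contained in $L_1+L_\infty$ \cite{KPS}. If $\tau(\one)=\gamma$, then $E(\M,\tau)=\{x\in S(\M,\tau):\mu(x)\in E\}$ is a Banach $\M$-bimodule under the norm $\norm x_E:=\norm{\mu(x)}_E$ \cite{KS}.

We write $y\prec\prec x$ if $\int_0^t\mu(y)\le\int_0^t\mu(x)$ for all $t>0$. Equivalently,
\begin{equation}\label{HL}
\int_0^\infty(\mu(y)-s)_+\le\int_0^\infty(\mu(x)-s)_+\qquad\text{for all }s\ge0 .
\end{equation}
Recall that $\mu(x+y)\prec\prec\mu(x)+\mu(y)$ \cite{FK}. An \emph{absolute contraction} is a linear map between the $L_1+L_\infty$ spaces of two semifinite algebras that is contractive from $L_1$ to $L_1$ and from $L_\infty$ to $L_\infty$. We need two known theorems.

\begin{theorem}[{\cite[Section~2]{DDP}}]\label{calderon}
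Let $x$ and $y$ belong to the $L_1+L_\infty$ spaces of two semifinite von Neumann algebras. Then $y\prec\prec x$ if and only if $y=Tx$ for an absolute contraction $T$.
\end{theorem}

\begin{theorem}[{\cite{KS}; see also \cite[Section~3.4]{LSZ}}]\label{uniform}
Let $x,y\in E$. Suppose that, for some integer $\lambda\ge1$,
\[
\int_{\lambda a}^b\mu(y)\le\int_a^b\mu(x)\qquad\text{whenever }0<\lambda a\le b .
\]
Then $\norm y_E\le\norm x_E$.
\end{theorem}

\section{Weak compactness in the dual of a Banach bimodule}\label{s3}

Throughout this section, $Y\subseteq S(\M,\tau)$ is a Banach $\M$-bimodule.

\subsection{An approximate factorization}
Let $x,u$ be positive functions of norm at most one, and let $c$ be the indicator of $\{x\le Ru\}$. Then $\norm{u-uc}\le1/R$, and $xc=bu$ with $\norm b_\infty\le R$. We need a noncommutative substitute for this observation. We begin with a well-known integral formula, familiar from modular theory \cite{VD}.

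\begin{lemma}\label{sylvester}
Let $x,u\in S(\M,\tau)$ be positive, $a\in\M$ and $s>0$. There is $d\in\M$ with $\norm d_\infty\le\norm a_\infty$ and
\[
x^{1/2}au^{1/2}=s^{-1}xd+s\,du .
\]
\end{lemma}

\begin{proof}
Replacing $x$ by $s^{-1}x$ and $u$ by $su$, we may assume $s=1$. Put
\[
d=\int_{\mathbb R}x^{it}au^{-it}\,\frac{dt}{2\cosh\pi t},
\]
where imaginary powers vanish on the kernels. Then $\norm d_\infty\le\frac12\norm a_\infty$. Let $w=x^{1/2}au^{1/2}-xd-du$. For $\alpha,\beta>0$ we have
\[
(\alpha+\beta)\int_{\mathbb R}(\alpha/\beta)^{it}\,\frac{dt}{2\cosh\pi t}=\sqrt{\alpha\beta}.
\]
Uniform approximation by operators with finite spectrum therefore gives $e^x[1/m,m]\,w\,e^u[1/m,m]=0$ for every $m$. The left and right supports of $w$ lie under the supports of $x$ and $u$, respectively, so $w=0$.
\end{proof}

The projections in the next proof are modelled on those of Cuculescu \cite{Cuc}.

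\begin{lemma}\label{factor}
For every $\varepsilon>0$ there is $R=R(\varepsilon)$ with the following property. For all $x,u\in B_Y$ there are $b,c\in\M$ such that $0\le c\le\one$, $\norm b_\infty\le R$, and
\[
\norm{u-uc}_Y\le\varepsilon,\qquad\norm{xc-bu}_Y\le\varepsilon .
\]
\end{lemma}

\begin{proof}
By polar decomposition we may assume $x,u\ge0$. Fix $n\ge1$ and set $t_j=2^{n+j}$ for $1\le j\le n$. Starting from $r_{n+1}=\one$, define for $j=n,n-1,\dots,1$
\[
h_j=r_{j+1}(x-t_j^2u)r_{j+1},\qquad p_j=e^{h_j}(0,\infty),\qquad r_j=r_{j+1}-p_j .
\]
The projections $p_j$ are pairwise orthogonal, $\one-r_i=\sum_{j\ge i}p_j$, and
\begin{equation}\label{cuc}
r_jxr_j\le t_j^2\,r_jur_j,\qquad t_j^2\,p_jup_j\le p_jxp_j .
\end{equation}
Put $c=\frac1n\sum_{i=1}^nr_i$. By \eqref{CS} and \eqref{cuc}, $\norm{up_j}_Y\le t_j^{-1}$. Hence $\norm{u-uc}_Y\le2^{-n}$.

By \eqref{cuc}, there are contractions $a_j,b_j\in\M$ with
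\[
x^{1/2}r_j=t_ja_ju^{1/2}r_j,\qquad t_ju^{1/2}p_j=b_jx^{1/2}p_j .
\]
Consequently,
\[
x^{1/2}r_i=t_ia_iu^{1/2}-\sum_{j\ge i}2^{i-j}a_ib_jx^{1/2}p_j .
\]
Averaging over $i$, we obtain $x^{1/2}c=au^{1/2}-z$, where $\norm a_\infty\le4^n$ and
\[
z=\frac1n\sum_{j=1}^nd_jx^{1/2}p_j,\qquad d_j=\sum_{i\le j}2^{i-j}a_ib_j,\qquad\norm{d_j}_\infty\le2 .
\]
Convexity of $v\mapsto v^*v$ gives $z^*z\le\frac4n\sum_jp_jxp_j$. By \eqref{pinch} and \eqref{CS}, $\norm{x^{1/2}z}_Y\le2n^{-1/2}$.

Finally, apply Lemma~\ref{sylvester} with $s=8^n$ and put $b=sd$. Then $\norm b_\infty\le32^n$ and
\[
\norm{xc-bu}_Y=\norm{s^{-1}xd-x^{1/2}z}_Y\le2^{-n}+2n^{-1/2}.
\]
It remains to choose $n$ large in terms of $\varepsilon$.
\end{proof}

\subsection{A criterion for weak compactness}
For $f\in Y^*$, define operators $\Lambda_f,\Gamma_f:Y\to\M^*$ by
\[
(\Lambda_fx)(a)=f(xa),\qquad(\Gamma_fx)(a)=f(ax),\qquad a\in\M .
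\]
We write $f(a\cdot b)$ for the functional $x\mapsto f(axb)$ on $Y$, omitting $a$ or $b$ when it equals $\one$.

\begin{lemma}\label{orbit}
If $Y$ has no orthogonal $\ell_1$-sequence, then $\Lambda_f$ is weakly compact for every $f\in Y^*$.
\end{lemma}

\begin{proof}
It suffices to treat $f\ge0$ and the positive part of $B_Y$. If the image of this set is not relatively weakly compact, Theorem~\ref{pfitzner} gives positive $x_n\in B_Y$, orthogonal projections $p_n$ and $\delta>0$ with $|f(x_np_n)|\ge\delta$. By \eqref{CS}, the elements $y_n=p_nx_np_n\in B_Y$ satisfy $f(y_n)\ge\delta^2/\norm f$. Hence
\[
\Big\|\sum_n\lambda_ny_n\Big\|_Y=\Big\|\sum_n|\lambda_n|y_n\Big\|_Y\ge\frac{\delta^2}{\norm f^2}\sum_n|\lambda_n|
\]
for all finitely supported $(\lambda_n)$, a contradiction.
\end{proof}

In this situation $\Lambda_f^{**}$ maps $Y^{**}$ into $\M^*$, and
\begin{equation}\label{bidual}
(\Lambda_f^{**}\xi)(a)=\xi\big(f(\,\cdot\,a)\big),\qquad\Lambda_f^{**}(B_{Y^{**}})\subseteq\overline{\Lambda_f(B_Y)}^{\,\norm\cdot}.
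\end{equation}

\begin{prop}\label{onesided}
Suppose that $Y$ has no orthogonal $\ell_1$-sequence, and let $K\subseteq Y^*$ be bounded and not relatively weakly compact. Then there are $f_n\in K$ and pairwise orthogonal projections $q_n\in\M$ such that one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\inf_n|f_n(q_nu)|>0$ for some $u\in Y$;
\item $\inf_n|\xi(f_n(\,\cdot\,q_n))|>0$ for some $\xi\in B_{Y^{**}}$.
\end{enumerate}
The same statement holds with $f_n(uq_n)$ in {\rm(a)} and $f_n(q_n\,\cdot\,)$ in {\rm(b)}.
\end{prop}

\begin{proof}
The last assertion follows from the first by taking adjoints. Assume that the first fails and that $K\subseteq\frac12B_{Y^*}$. By Theorem~\ref{pfitzner}, the sets
\[
\{\Gamma_fu:f\in K\}\qquad\text{and}\qquad\{\Lambda_f^{**}\xi:f\in K\}
\]
are relatively weakly compact in $\M^*$ for all $u\in Y$ and $\xi\in B_{Y^{**}}$.

Let $(f_\alpha)$ be a universal net in $K$, let $f$ be its weak$^*$ limit, and put $g_\alpha=f_\alpha-f\in B_{Y^*}$. We show that $g_\alpha\to0$ weakly, which contradicts the assumption on $K$.

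Fix $\xi\in B_{Y^{**}}$. By relative weak compactness, $\Lambda^{**}_{g_\alpha}\xi$ converges weakly to some $\omega\in\M^*$, and $\Gamma_{g_\alpha}u\to0$ weakly for every $u\in Y$. Since $\xi(g_\alpha)\to\omega(\one)$, we must prove that $\omega(\one)=0$.

Let $\varepsilon>0$ and let $R=R(\varepsilon)$ be as in Lemma~\ref{factor}. By Mazur's theorem and \eqref{bidual}, there are a convex combination $g$ of the $g_\alpha$ and an element $u\in B_Y$ with
\[
\norm{\Lambda_gu-\omega}<\varepsilon .
\]
Now apply Mazur's theorem in $\M^*\oplus\M^*$ to the net $(\Lambda^{**}_{g_\alpha}\xi,\Gamma_{g_\alpha}u)$, and use \eqref{bidual} again. This gives a convex combination $h$ of the $g_\alpha$ and an element $x\in B_Y$ with
\[
\norm{\Lambda_hx-\omega}<\varepsilon,\qquad\norm{\Gamma_hu}<\varepsilon/R .
\]
Take $b,c$ from Lemma~\ref{factor} for these $x$ and $u$. Then
\begin{align*}
|\omega(\one-c)|&\le\varepsilon+|g(u-uc)|\le2\varepsilon,\\
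|\omega(c)|&\le\varepsilon+|h(xc)|\le2\varepsilon+|h(bu)|\le3\varepsilon .
\end{align*}
Thus $|\omega(\one)|\le5\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

In case (a), $K$ is detected by $\ell_\infty$ through the operator $\lambda\mapsto(\sum_n\lambda_nq_n)u$. Applying the proposition twice, we obtain orthogonality on both sides.

\begin{theorem}\label{twosided}
Suppose that $Y$ has no orthogonal $\ell_1$-sequence. Let $K\subseteq Y^*$ be a bounded set that is neither relatively weakly compact nor detected by $\ell_\infty$. Then there are $\delta>0$, functionals $f_n\in K$, two sequences $(p_n)$ and $(q_n)$ of pairwise orthogonal projections, and elements $y_{n,N}\in p_nYq_n$ such that
\begin{equation}\label{array}
f_n(y_{n,N})\ge\delta\quad(1\le n\le N),\qquad\Big\|\sum_{n=1}^Ny_{n,N}\Big\|_Y\le1\quad(N\ge1).
\end{equation}
\end{theorem}

\begin{proof}
Alternative (b) of Proposition~\ref{onesided} must hold. Thus there are $f_n$, $q_n$, $\xi$ and $\eta>0$ such that $g_n:=f_n(\,\cdot\,q_n)$ satisfies $|\xi(g_n)|\ge\eta$. For finitely many scalars $\lambda_n$, choose unimodular $\theta_n$ with $\theta_n\lambda_n\xi(g_n)\ge0$. Composing $\sum_n\lambda_ng_n$ with right multiplication by $\sum_n\theta_nq_n$, we get
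\[
\Big\|\sum_n\lambda_ng_n\Big\|\ge\Big\|\sum_n\theta_n\lambda_ng_n\Big\|\ge\eta\sum_n|\lambda_n| .
\]
Hence $\{g_n\}$ is not relatively weakly compact.

Apply the last assertion of Proposition~\ref{onesided} to $\{g_n\}$. We obtain indices $n_k$, pairwise orthogonal projections $p_k$ and $\delta>0$ such that either
\[
|f_{n_k}(up_kq_{n_k})|>\delta\ \text{ for all }k,\qquad\text{or}\qquad|\zeta(f_{n_k}(p_k\cdot q_{n_k}))|>\delta\ \text{ for all }k,
\]
with $u\in Y$ or $\zeta\in B_{Y^{**}}$, respectively. Since $p_k\to0$ weakly in $\M$, no index occurs infinitely often. We may therefore assume that the $n_k$ are distinct.

In the first case, $K$ is detected by $\ell_\infty$ through $\lambda\mapsto u\sum_k\lambda_kp_kq_{n_k}$, which is excluded. So the second case holds, and we relabel $n_k$ as $k$. By Goldstine's theorem, for each $N$ there is $x_N\in B_Y$ with $|f_n(p_nx_Nq_n)|>\delta$ for $n\le N$. Put $y_{n,N}=\theta_{n,N}\,p_nx_Nq_n$ with suitable unimodular $\theta_{n,N}$, and use \eqref{pinch}.
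\end{proof}

\subsection{Proof of Theorem \ref{thm:bimod}}

\begin{proof}[Proof of Theorem \ref{thm:bimod}]
(1) If $\ell_1$ is complemented in $Y$, then $Y^*$ contains $\ell_\infty$ and is not weakly sequentially complete. Otherwise, Proposition~\ref{onesided} applies by Lemma~\ref{l1}. Suppose that $K$ is the set of terms of a weakly Cauchy sequence in $Y^*$ without a weak limit. Apply the proposition to $K$, and consider the map
\[
f\mapsto\big(f(q_nu)\big)_n\quad\text{in case (a)},\qquad f\mapsto\big(\xi(f(\,\cdot\,q_n))\big)_n\quad\text{in case (b)}.
\]
This is a bounded operator from $Y^*$ into $\ell_1$, and the image of $K$ is not relatively norm compact. That contradicts Schur's theorem.

(2) Let $Y$ be Grothendieck and let $K\subseteq Y^*$ be bounded and not relatively weakly compact. Proposition~\ref{onesided} applies by Lemma~\ref{l1}. In case (a), $K$ is detected by $\ell_\infty$. In case (b), the sequence $(f_n(\,\cdot\,q_n))$ is not weakly null, and hence not weak$^*$-null. So $f_n(xq_n)\not\to0$ for some $x\in Y$, and $K$ is detected by $\ell_\infty$ through $\lambda\mapsto x\sum_n\lambda_nq_n$. Thus $Y$ has $(V_\infty)$. The converse holds in every Banach space.
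\end{proof}

\section{The Grothendieck property of noncommutative symmetric spaces}\label{s4}

\subsection{Commutative models}
Let $(z_i)_{i\in I}$ be pairwise orthogonal nonzero central projections of $\M$ with sum $\one$, and put $\gamma_i=\tau(z_i)$. Let $(\Omega,\nu)$ be the disjoint union of the intervals $\Omega_i=(0,\gamma_i)$, each with Lebesgue measure. We call a subalgebra $\D=\bigoplus_i\D_i$ of $L_\infty(\Omega)$ a \emph{model} of $\M$ if every index $i$ is of one of two kinds:
\begin{itemize}
\item \emph{continuous}: $\D_i=L_\infty(0,\gamma_i)$;
\item \emph{discrete}: $z_i\M$ is a type I factor whose minimal projections have trace $w_i$, and $\D_i$ consists of the bounded functions that are constant on each interval $((k-1)w_i,kw_i)$.
\end{itemize}
Both $L_\infty(0,\tau(\one))$ and $\D_\M$ are models. We fix a model $\D$ and write $E(\Omega)$ for the space associated with $L_\infty(\Omega)$, so that $E(\D)\subseteq E(\Omega)$.

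The $i$-th component $x_i$ of an operator $x$ is $z_ix$, and that of a function on $\Omega$ is its restriction to $\Omega_i$. We write $y\preceq x$ if $y_i\prec\prec x_i$ for every $i$. By \eqref{HL}, this implies $y\prec\prec x$.

A function on $\Omega$ is called \emph{decreasing} if it is nonnegative and nonincreasing on every $\Omega_i$. Let $\widehat\mu(x)$ be the decreasing function with components $\mu(x_i)$. It has the same distribution as $|x|$, and it is $\D$-measurable if $x$ is affiliated with $\M$ or with $\D$.

For an integer $L\ge1$, put $(D_Lf)_i(t)=f_i(t/L)$ for $0<t<\gamma_i$. The function $D_Lf$ is equimeasurable with a sum of $L$ disjoint copies of the restriction of $f$ to $\bigsqcup_i(0,\gamma_i/L)$. In particular, $\norm{D_Lf}_E\le L\norm f_E$.

\subsection{Automatic monotonicity}
We show that, in the absence of orthogonal $\ell_1$-sequences, $E$ respects the relation $\preceq$ up to a constant. The dilation condition in the next lemma is familiar from the study of orbits in fully symmetric spaces \cite{BM,KSZ}.

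\begin{lemma}\label{dilation}
Suppose that $E(\D)$ has no orthogonal $\ell_1$-sequence. If $f\in E(\D)$ is decreasing, then $2^{-j}\norm{D_{2^j}f}_E\to0$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $l_{k,i}=2^{-k}\gamma_i$, rounded down to a multiple of $w_i$ if $i$ is discrete and $\gamma_i<\infty$. Since $\sum_kl_{k,i}\le\gamma_i$, there are disjoint positive functions $f^{(k)}\in E(\D)$ such that $f^{(k)}_i$ is equimeasurable with $f_i\chi_{(0,l_{k,i})}$ for every $i$. This sequence is bounded and is not equivalent to the basis of $\ell_1$. Given $\varepsilon>0$, there is therefore a convex combination with $\|\sum_{k\le m}\lambda_kf^{(k)}\|_E\le\varepsilon$.

Put $n=2^{m+1}$. Let $\Omega'$ be the union of the discrete components with fewer than $n$ atoms, and let $\Omega''=\Omega\setminus\Omega'$. On the components of $\Omega''$ we have $l_{k,i}\ge\gamma_i/n$ for $k\le m$. Choose $n$ disjoint copies $v_1,\dots,v_n\in E(\Omega)$ of the restriction of $f\chi_{\Omega''}$ to $\bigsqcup_i(0,\gamma_i/n)$. By symmetry of $E$, we have $\|\sum_{k\le m}\lambda_kv_{\pi(k)}\|_E\le\varepsilon$ for every permutation $\pi$ of $\{1,\dots,n\}$. Averaging over $\pi$ gives
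\[
n^{-1}\norm{D_n(f\chi_{\Omega''})}_E=\Big\|\frac1n\sum_{k=1}^nv_k\Big\|_E\le\varepsilon .
\]
Let $L=2^j\ge n$. On $\Omega'$ we have $D_Lf=D_nf$, while on $\Omega''$ we use $D_L=D_{L/n}D_n$. This yields $L^{-1}\norm{D_Lf}_E\le\varepsilon+nL^{-1}\norm f_E$, and the lemma follows.
\end{proof}

\begin{lemma}\label{window}
Let $g,h$ be decreasing functions with $h\in E(\Omega)$, let $L\ge1$ be an integer, and let $B\subseteq\Omega$ be measurable. Suppose that
\[
\int_0^tg_i\le\int_{t/L}^th_i\qquad\text{for all }i\in I\text{ and }t\in B\cap\Omega_i .
\]
Then $g\chi_B\in E(\Omega)$ and $\norm{g\chi_B}_E\le4\norm h_E$.
\end{lemma}

\begin{proof}
We have $g\chi_B\le D_Lh$, so $g\chi_B\in E(\Omega)$. Fix $a>0$ and put
\[
s=\mu(a;h),\qquad a_i=\nu\{h_i>s\},\qquad H_i(t)=\int_0^t\min\{h_i,s\}.
\]
Then $\sum_ia_i\le a$. Let $B'$ be obtained from $B$ by removing $(0,La_i]$ from each $\Omega_i$. For $t\in B'\cap\Omega_i$, the hypothesis gives $\int_0^tg_i\le H_i(t)$.

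Let $A\subseteq B'\cap\Omega_i$ have measure $r\in(0,\infty)$. The integral of $g_i$ over $A\cap(0,r]$ is at most $H_i(r)$. For $t\in A$ with $t>r$, we have $g_i(t)\le H_i(t)/t\le H_i(r)/r$. Hence $\int_Ag_i\le2H_i(r)$, and so $g\chi_{B'}\preceq2\min\{h,s\}$.

Since $\nu(B\setminus B')\le La$, it follows that for $b\ge La$,
\[
\int_{La}^b\mu(g\chi_B)\le\int_0^b\mu(g\chi_{B'})\le2\Big(as+\int_a^b\mu(h)\Big)\le4\int_{a/2}^b\mu(h).
\]
Now apply Theorem~\ref{uniform} with $\lambda=2L$.
\end{proof}

\begin{prop}\label{monotone}
Suppose that $E(\D)$ has no orthogonal $\ell_1$-sequence. Let $h\in E(\D)$, and let $y$ belong to $(L_1+L_\infty)(\M,\tau)$ or to $(L_1+L_\infty)(\Omega)$. If $y\preceq h$, then $\mu(y)\in E$ and $\norm y_E\le8\norm h_E$.
\end{prop}

\begin{proof}
Put $f=\widehat\mu(h)$ and $g=\widehat\mu(y)$. We ignore the components on which $f=0$, since $g$ vanishes there too. For $t\in\Omega_i$ and $j\ge1$, define
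\[
\theta_j(t)=\frac{\int_{2^{-j}t}^tf_i}{\int_0^tf_i},\qquad g^{(j)}=(2\theta_j-1)_+\,g .
\]
Then $\theta_j\uparrow1$ and $g^{(j)}\uparrow g$. Where $\theta_j(t)\ge\frac12$, we have $\int_0^tg_i\le\int_0^tf_i\le2\int_{2^{-j}t}^tf_i$. By Lemma~\ref{window},
\begin{equation}\label{gj}
\|g^{(j)}\|_E\le\norm{g\chi_{\{\theta_j\ge1/2\}}}_E\le8\norm f_E .
\end{equation}

Let $k>j$ and $s>0$. Where $\theta_k(t)-\theta_j(t)\ge s$, we have
\[
\int_0^tg_i\le\frac1s\int_{2^{-k}t}^{2^{-j}t}f_i=\frac1s\int_{2^{j-k}t}^t2^{-j}(D_{2^j}f)_i .
\]
Moreover,
\[
0\le g^{(k)}-g^{(j)}\le2s\,g\chi_{\{\theta_k\ge1/2\}}+g\chi_{\{\theta_k-\theta_j\ge s\}} .
\]
By \eqref{gj} and Lemma~\ref{window},
\[
\|g^{(k)}-g^{(j)}\|_E\le16s\norm f_E+4s^{-1}2^{-j}\norm{D_{2^j}f}_E .
\]
Lemma~\ref{dilation} now shows that $(g^{(j)})$ is Cauchy in $E(\Omega)$. Its limit is its supremum $g$, and \eqref{gj} gives the estimate.
\end{proof}

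Taking $\D=L_\infty(0,\gamma)$, we see that a symmetric function space with no complemented copy of $\ell_1$ is fully symmetric under an equivalent norm.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{lift}
Let $\D$ be a model of $\M$. If $E(\D)$ has $\mathsf P$, then so does $E(\M,\tau)$.
\end{prop}

\begin{proof}
Put $X=E(\D)$ and $Y=E(\M,\tau)$. By Lemma~\ref{l1}, $X$ has no orthogonal $\ell_1$-sequence.

{\bf Step 1}. We move orthogonal families from $Y$ to $X$. Let $(p_n)$ and $(q_n)$ be two sequences of pairwise orthogonal projections in $\M$. Since $\sum_n\tau(z_ip_n)\le\gamma_i$, there are disjoint $\D$-measurable sets $A_{n,i}\subseteq\Omega_i$ and measure-preserving bijections (modulo null sets)
\[
\pi_{n,i}:A_{n,i}\to(0,\tau(z_ip_n)).
\]
For discrete $i$, we choose them to send atoms onto the intervals $((k-1)w_i,kw_i)$. Put $A_n=\bigcup_iA_{n,i}$. For $y\in p_nYq_n$, let $y^\sharp\in X$ be equal to $\mu(y_i)\circ\pi_{n,i}$ on $A_{n,i}$ and to zero outside $A_n$. If $y^{(n)}\in p_nYq_n$, then distribution functions add, and so
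\begin{equation}\label{sharp}
\Big\|\sum_{n\le N}(y^{(n)})^\sharp\Big\|_E=\Big\|\sum_{n\le N}y^{(n)}\Big\|_E .
\end{equation}
In particular, $Y$ has no orthogonal $\ell_1$-sequence.

Let $\T$ be the set of maps $T=\bigoplus_iT_i$, where $T_i$ is an absolute contraction from $(L_1+L_\infty)(\D_i)$ into $(L_1+L_\infty)(z_i\M)$. By Theorem~\ref{calderon}, $y\preceq h$ if and only if $y=Th$ for some $T\in\T$. By Proposition~\ref{monotone},
\begin{equation}\label{eight}
\norm{T}_{X\to Y}\le8,\qquad T\in\T .
\end{equation}
If $T^{(n)}\in\T$ and $\lambda\in B_{\ell_\infty}$, then the map
\begin{equation}\label{glue}
h\mapsto\sum_n\lambda_n\,p_nT^{(n)}(h\chi_{A_n})q_n
\end{equation}
also belongs to $\T$. Indeed, for integrable $h$ the series converges absolutely in $L_1$, because the $A_n$ are disjoint. For bounded $h$ it converges strongly to an operator of norm at most $\norm h_\infty$, because both sequences of projections are orthogonal.

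{\bf Step 2}. We construct functionals on $X$. Let $K\subseteq Y^*$ be bounded, not relatively weakly compact, and not detected by $\ell_\infty$. Take $\delta,f_n,p_n,q_n,y_{n,N}$ from Theorem~\ref{twosided}, and apply Step 1 to these projections. Define seminorms on $X$ by
\[
\rho_n(h)=\sup_{T\in\T}\big|f_n\big(p_nT(h\chi_{A_n})q_n\big)\big| .
\]
By \eqref{eight}, $\rho_n(h)\le8\norm{f_n}\norm h_E$.

Let $C_n$ be the convex hull of $\{y_{n,N}^\sharp:N\ge n\}$. Take $h=\sum_N\alpha_Ny_{n,N}^\sharp\in C_n$ and put $y=\sum_N\alpha_Ny_{n,N}$. The maps $\pi_{n,i}$ do not depend on $N$, so
\[
\mu(y_i)\prec\prec\sum_N\alpha_N\,\mu(z_iy_{n,N})=\mu(h_i),\qquad i\in I .
\]
Thus $y=Th$ for some $T\in\T$, and $\rho_n(h)\ge f_n(y)\ge\delta$. By the Hahn--Banach theorem, there is $\psi_n\in X^*$ with
\[
|\psi_n|\le\rho_n\ \text{ on }X,\qquad\re\psi_n\ge\delta\ \text{ on }C_n .
\]

Put $g_N=\sum_{n\le N}y_{n,N}^\sharp$. By \eqref{array} and \eqref{sharp}, $g_N\in B_X$. Since $\psi_n$ vanishes on functions supported outside $A_n$, we have
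\[
\re\psi_n(g_N)\ge\delta\quad(n\le N),\qquad\psi_n(g_N)=0\quad(n>N).
\]
Let $\xi\in X^{**}$ be a weak$^*$ cluster point of $(g_N)$. A weak cluster point $\psi$ of $(\psi_n)$ would satisfy both $\re\xi(\psi)\ge\delta$ and $\xi(\psi)=0$. Hence the bounded set $\{\psi_n\}$ is not relatively weakly compact.

{\bf Step 3}. Suppose that $X$ is Grothendieck. Then $(\psi_n)$ is not weak$^*$-null, so $\rho_n(h)\not\to0$ for some $h\in X$. Choose $T^{(n)}\in\T$ such that
\[
f_n\big(p_nT^{(n)}(h\chi_{A_n})q_n\big)\not\to0 .
\]
By \eqref{eight} and \eqref{glue}, the formula $U\lambda=\sum_n\lambda_np_nT^{(n)}(h\chi_{A_n})q_n$ defines a bounded operator $U:\ell_\infty\to Y$. It satisfies $f_n(Ue_n)\not\to0$, contrary to the choice of $K$. So no such $K$ exists. Therefore $Y$ has $(V_\infty)$ and is Grothendieck.

{\bf Step 4}. Suppose that $X$ has (V). Then $\{\psi_n\}$ is detected by $c_0$. Thus there are an operator $W:c_0\to X$, indices $n_k$ and $\eta>0$ such that $h^{(k)}=We_k$ satisfies $|\psi_{n_k}(h^{(k)})|>\eta$. Since $h^{(k)}\to0$ weakly, we may assume that the $n_k$ are distinct. Choose $T^{(n_k)}\in\T$ so that
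\[
y^{(k)}=p_{n_k}T^{(n_k)}\big(h^{(k)}\chi_{A_{n_k}}\big)q_{n_k}\qquad\text{satisfies}\qquad|f_{n_k}(y^{(k)})|>\eta .
\]
For finitely supported $\lambda$, the function $h=\sum_k\lambda_kh^{(k)}\chi_{A_{n_k}}$ is the average over signs of
\[
\Big(\sum_k\varepsilon_k\chi_{A_{n_k}}\Big)\Big(\sum_k\varepsilon_k\lambda_kh^{(k)}\Big).
\]
Hence $\norm h_E\le\norm W\norm\lambda_\infty$. Since $\sum_k\lambda_ky^{(k)}$ is the image of $h$ under a map of the form \eqref{glue}, we obtain
\[
\Big\|\sum_k\lambda_ky^{(k)}\Big\|_E\le8\norm W\norm\lambda_\infty .
\]
Thus $K$ is detected by $c_0$. A set detected by $\ell_\infty$ is also detected by $c_0$, so $Y$ has (V).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{lift}, applied to the models $L_\infty(0,\tau(\one))$ and $\D_\M$, gives (1) and the sufficiency in (2).

For the necessity, identify $\D_\M$ with a von Neumann subalgebra of a corner $p\M p$, preserving the trace and the central decomposition. In $B(H_i)$ we use the diagonal of an orthonormal sequence of length $n_i$. In $\M_0$ we use an increasing family of projections $(r_t)_{0\le t<\gamma_0}$ with $\tau(r_t)=t$. Then $E(\D_\M)\subseteq E(\M,\tau)$ isometrically.

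Suppose that $E(\M,\tau)$ has $\mathsf P$. By Lemma~\ref{l1}, neither space has an orthogonal $\ell_1$-sequence. Let $\mathcal E$ be the trace-preserving conditional expectation of $p\M p$ onto $\D_\M$, extended to $L_1+L_\infty$ \cite[Proposition~7.1.1]{DPS}. It is an absolute contraction on each component, so $\mathcal E(pxp)\preceq\widehat\mu(x)$ for $x\in E(\M,\tau)$. By Proposition~\ref{monotone}, $x\mapsto\mathcal E(pxp)$ is a bounded projection of $E(\M,\tau)$ onto $E(\D_\M)$. Hence $E(\D_\M)$ has $\mathsf P$.
\end{proof}

\section{Marcinkiewicz spaces over arbitrary semifinite algebras}\label{s5}

Throughout this section $\D=\D_\M$, and all sets and functions on $(\Omega,\nu)$ are $\D$-measurable. A set $A$ has \emph{scale} $k$ if $2^{k-1}<\nu(A)\le2^k$. The projections of $\M$ and of $\D$ have the same finite traces, so $\Sigma$ is the set of scales that occur.

Despite the presence of atoms, we have
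\begin{equation}\label{setnorm}
\norm f_{M_\Phi}=\sup_{0<\nu(A)<\infty}\frac1{\Phi(\nu(A))}\int_A|f|\,d\nu .
\end{equation}
The inequality $\ge$ is clear. By monotone convergence, it suffices to check the other one for integrable simple $f$. In that case $t\mapsto\int_0^t\mu(f)$ is piecewise linear and eventually constant. At each of its corners it is at most $\Phi(t)$ times the right-hand side. Concavity and monotonicity of $\Phi$ extend this bound to all $t$.

\subsection{Necessity}
The construction below adapts Johnson's observation \cite{J72} that $(\bigoplus_n\ell_1^n)_{\ell_\infty}$ contains a complemented copy of $\ell_1$.

\begin{lemma}\label{necessity}
If condition {\rm(4)} of Theorem~\ref{thm:marc} fails, then $M_\Phi(\D)$ contains an orthogonal $\ell_1$-sequence.
\end{lemma}

\begin{proof}
The condition fails for the intersection $\Sigma'$ of $\Sigma$ with some residue class modulo $3$. For each $k\in\Sigma'$ choose a set $B_k$ of scale $k$, and put $C_k=B_k\setminus\bigcup_{j\in\Sigma',\,j<k}B_j$. The part removed has measure at most $2^k/7$. Thus the sets $C_k$ are disjoint and $2^{k-2}<\nu(C_k)\le2^k$. The functions $v_k=\Phi(2^k)\nu(C_k)^{-1}\chi_{C_k}$ satisfy
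\begin{equation}\label{vk}
\int_Av_k\,d\nu\le\Phi(2^k)\min\{1,4\cdot2^{-k}\nu(A)\},
\end{equation}
so $\norm{v_k}_{M_\Phi}\le4$.

Let $\Sigma'_m=\{k\in\Sigma':2^m\le\Phi(2^k)<2^{m+1}\}$. For a finite set $F\subseteq\Sigma_m'$, the set $A=\bigcup_{k\in F}C_k$ satisfies $\Phi(\nu(A))\le2\Phi(2^{\max F})<2^{m+2}$. Hence
\begin{equation}\label{lower}
\Big\|\sum_{k\in F}\lambda_kv_k\Big\|_{M_\Phi}\ge\frac14\sum_{k\in F}|\lambda_k| .
\end{equation}
If some $\Sigma_m'$ is infinite, we are done.

Otherwise, choose distinct integers $m_1,m_2,\dots$ with $\#\Sigma'_{m_n}>n$. In each $\Sigma'_{m_n}$ choose distinct non-minimal elements $k(n,1),\dots,k(n,n)$. The functions
\[
u_j=\sum_{n\ge j}v_{k(n,j)},\qquad j\ge1,
\]
are disjoint, and by \eqref{lower} they satisfy a lower $\ell_1$-estimate. It remains to bound their norms.

Fix $j$, and let $k<k'$ be two of the indices occurring in $u_j$. Let $k''$ be the least element of the set $\Sigma'_m$ that contains $k'$. Then $k<k''\le k'-3$, and so
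\[
2^{-k'}\Phi(2^{k'})\le\tfrac14\,2^{-k''}\Phi(2^{k''})\le\tfrac14\,2^{-k}\Phi(2^k).
\]
Moreover, for the indices $k$ occurring in $u_j$, the numbers $\Phi(2^k)$ lie in distinct dyadic intervals. If $\nu(A)=t$, then summing \eqref{vk} over these indices gives
\[
\int_Au_j\,d\nu\le\sum_{2^k\le t}\Phi(2^k)+4t\sum_{2^k>t}2^{-k}\Phi(2^k)\le4\Phi(t)+\frac{16}3\Phi(t).
\]
By \eqref{setnorm}, $\norm{u_j}_{M_\Phi}\le10$.
\end{proof}

\subsection{A change of measure}
For the sufficiency, we shorten the gaps in $\Sigma$ by rescaling the measure.

\begin{lemma}\label{change}
Suppose that condition {\rm(4)} of Theorem~\ref{thm:marc} holds. Then there are a faithful normal semifinite trace $\nu'$ on $\D$ and an increasing concave function $\Psi$ on $[0,\infty)$ such that
\[
\Psi(0)=0,\qquad\inf_{t>0}\frac{\Psi(2t)}{\Psi(t)}>1,
\]
and $M_\Phi(\D,\nu)$ is isomorphic to $M_\Psi(\D,\nu')$.
\end{lemma}

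\begin{proof}
Enumerate $\Sigma$ increasingly as $(k_j)_{j\in J}$, where $J$ is an interval of integers containing $0$. Define
\[
\phi_j=\Phi(2^{k_j}),\qquad t_0=1,\qquad\frac{t_{j+1}}{t_j}=\max\Big\{2,\frac{\phi_{j+1}}{\phi_j}\Big\},\qquad d_j=2^{-k_j}t_j .
\]
By concavity of $\Phi$, we have $d_{j+1}\le d_j$, with equality whenever $k_{j+1}=k_j+1$.

Define a function $w$ on $\Omega$ by setting $w=d_j$ on every atom of scale $k_j$. If there is a non-atomic part, then $\Sigma$ contains all sufficiently negative integers. In that case $d_j$ is constant for $j$ near $-\infty$, and we let $w$ equal this constant on the non-atomic part. Put $\nu'(A)=\int_Aw\,d\nu$. We claim that
\begin{equation}\label{newscale}
t_j/2\le\nu'(A)\le2t_j\qquad\text{for every set $A$ of scale $k_j$.}
\end{equation}

Let $c$ be a value of $w$ for which $A_c=A\cap\{w=c\}$ is not null, and let $k_i$ be the scale of $A_c$. Then $i\le j$, and we show that $d_i=c$. Suppose that $k\le k_i$ and that all atoms of $A_c$ have measure at most $2^{k-1}$. Partition $A_c$ into countably many sets of measure at most $2^{k-1}$, and add them one at a time until the total exceeds $2^{k-1}$. This produces a set of scale $k$, so $k\in\Sigma$.

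If $A_c$ has atoms and $k_l$ is the largest of their scales, it follows that $\Sigma$ contains every integer between $k_l$ and $k_i$. Hence $d_i=d_l=c$. If $A_c$ has no atoms, then $\Sigma$ contains every integer below $k_i$, and again $d_i=c$.

Consequently $c\ge d_j$, $\nu'(A_c)\le t_i$, and different values of $c$ give different indices $i$. Therefore
\[
t_j/2\le d_j\nu(A)\le\nu'(A)\le\sum_{i\le j}t_i\le2t_j,
\]
which proves \eqref{newscale}. A set of infinite $\nu$-measure contains sets of arbitrarily large scale, so $\nu$ and $\nu'$ have the same sets of finite measure.

Define $\Psi_0$ by $\Psi_0(t_j)=\phi_j$, interpolating by a multiple of a power of $t$ on each $[t_j,t_{j+1}]$. Below the first and above the last $t_j$, if these exist, take $\Psi_0(t)$ proportional to $t$. Then $\Psi_0(t)$ is nondecreasing and $\Psi_0(t)/t$ is nonincreasing. Moreover, $\Psi_0(2s)=2\Psi_0(s)$ whenever $[s,2s]$ contains none of the points $t_j$.

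By (4), there is an integer $n$ such that every interval $[\lambda,2\lambda)$ contains $\phi_j$ for at most $n$ indices $j$. Put $C=4^{n+1}$ and consider the $n+1$ disjoint intervals $[4^it,2\cdot4^it]$, $0\le i\le n$. Either one of them contains no $t_j$, or $[t,Ct]$ contains $n+1$ of the points $t_j$. In both cases $\Psi_0(Ct)\ge2\Psi_0(t)$.

Let $\Psi$ be the least concave majorant of $\Psi_0$, so that $\Psi_0\le\Psi\le2\Psi_0$ \cite[Chapter~II, \S1]{KPS}. Then $\Psi(C^2t)\ge2\Psi(t)$, and concavity gives $\Psi(2t)\ge(1+C^{-2})\Psi(t)$.

If $A$ has scale $k_j$, then \eqref{newscale} gives
\[
\phi_j/2\le\Phi(\nu(A))\le\phi_j,\qquad\phi_j/2\le\Psi(\nu'(A))\le4\phi_j .
\]
By \eqref{setnorm}, applied to both measures, $f\mapsto f/w$ is an isomorphism of $M_\Phi(\D,\nu)$ onto $M_\Psi(\D,\nu')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:marc}}

\begin{proof}[Proof of Theorem \ref{thm:marc}]
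The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:bimod}, and (2)$\Rightarrow$(3) is clear. Since $M_\Phi(\D)\subseteq M_\Phi(\M,\tau)$, Lemmas~\ref{necessity} and~\ref{l1} give (3)$\Rightarrow$(4).

Assume (4), and take $\nu'$ and $\Psi$ from Lemma~\ref{change}. The function $\Psi$ satisfies \eqref{growth}, so $M_\Psi(0,\nu'(\Omega))$ is Grothendieck by \cite[Theorem~5.6]{PS20}. By Theorem~\ref{thm:main}(1), so is $M_\Psi(\D,\nu')$, and hence so is $M_\Phi(\D,\nu)$. Theorem~\ref{thm:main}(2) now gives (1).
\end{proof}

We finish with an example in which the answer depends on the sizes of the matrix blocks.

\begin{example}\label{ex}
Let $\M=\bigoplus_{n\ge1}\mathbb M_{m_n}(\mathbb C)$ with $1\le m_n\le2^n$, let $\tau=\bigoplus_n2^{-4^n}\Tr$, and let $\Phi(t)=1/(2-\log t)$ for $0<t<\tau(\one)$. Then \eqref{growth} fails, and $M_\Phi(\M,\tau)$ is Grothendieck if and only if $\sup_nm_n<\infty$.
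\end{example}

\begin{proof}
We have $\tau(\one)<1$, and $\Phi$ is concave with $\Phi(2t)/\Phi(t)\to1$ as $t\downarrow0$. A projection whose first nonzero component is the $n$-th one has trace between $2^{-4^n}$ and $(m_n+1)2^{-4^n}$. Thus $\Sigma$ is a union of blocks of integers, where the $n$-th block starts at $-4^n$ and has $\log_2m_n+O(1)$ elements. On this block $\Phi(2^k)$ is comparable to $4^{-n}$, uniformly in $n$. Hence condition (4) of Theorem~\ref{thm:marc} holds exactly when $(m_n)$ is bounded.
\end{proof}

\end{document}
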